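\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cr}{C^*_\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\supp}{supp}

\title{Relative C*-simplicity for arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ursu showed that a normal subgroup is plump if and only if it is relatively C*-simple, and gave dynamical and intrinsic characterizations of this property. We show that an arbitrary subgroup is plump if and only if it satisfies a uniform version of relative C*-simplicity, if and only if the inclusion of reduced C*-algebras has the relative Dixmier property. We also give dynamical and intrinsic characterizations in this generality. Ursu's original equivalences extend to a class containing all subnormal and all commensurated subgroups, but we show by two examples that they fail in general. This answers questions of R{\o}rdam and of Li and Scarparo.
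\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

In what follows, $G$ is a discrete group, not necessarily countable, and $H$ is a subgroup of $G$. We write $\tau_\lambda$ for the canonical trace on $\Cr(G)$, $E_H$ for the canonical conditional expectation onto $\Cr(H)$, and $\partial_F H$ for the Furstenberg boundary of $H$. The group $H$ acts by conjugation on $\Cr(G)$, on its state space, and on the compact space $\Sub(G)\subseteq 2^G$ of subgroups. We abbreviate ``unital completely positive'' to ucp.

There are several ways to express that $G$ is C*-simple ``because of $H$''. The first notion below is due to Amrutam \cite{Amr}, and the other two to Ursu \cite{Urs}.

\begin{definition}\label{def:basic}
\leavevmode
\begin{enumerate}
\item $H$ is \emph{plump} in $G$ if for every finite $F\subseteq G\setminus\{e\}$ and $\eps>0$ there are $h_1,\dots,h_m\in H$ with $\|\frac1m\sum_i\lambda_{h_i}^*\lambda_t\lambda_{h_i}\|<\eps$ for all $t\in F$.
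\item Call a ucp map $\Phi:\Cr(G)\to B(\mathcal H)$ \emph{$H$-multiplicative} if it restricts to a *-homomorphism on $\Cr(H)$. Then $H$ is \emph{relatively C*-simple} in $G$ if every $H$-multiplicative map is faithful.
\item An \emph{$H$-uniformly recurrent subgroup} ($H$-URS) of $G$ is a minimal nonempty closed $H$-invariant subset of $\Sub(G)$. It is \emph{amenable} if its elements are, and \emph{trivial} if it equals $\{\{e\}\}$.
\end{enumerate}
\end{definition}

For normal $H$, Ursu \cite[Theorems~1.3, 1.6, 1.9]{Urs} proved the equivalence of plumpness, relative C*-simplicity, the absence of nontrivial amenable $H$-URSs, freeness of $G\curvearrowright\partial_F H$, and C*-simplicity of $H$ together with $C_G(H)=\{e\}$. Relative C*-simplicity coincides with what R{\o}rdam \cite{Ror} later called C*-irreducibility (Proposition~\ref{prop:irr}). The normal case was taken further by B\'edos and Omland \cite{BO}, and Li and Scarparo \cite[Theorem~3.5]{LS} extended it to commensurated subgroups.

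Less is known for an arbitrary subgroup. R{\o}rdam \cite[Theorem~5.3]{Ror} proved that a certain boundary condition (Theorem~\ref{thm:boundary}(2) below) implies plumpness, that plumpness implies the relative Dixmier property, and that the latter implies C*-irreducibility. He asked whether C*-irreducibility implies the boundary condition. Li and Scarparo \cite[Remark~3.6]{LS} asked whether the absence of nontrivial amenable $H$-URSs implies the boundary condition, and whether it is equivalent to C*-irreducibility. Recently, Bray and S\'eguin \cite[Theorems~A and~B]{BS} characterized C*-irreducibility by faithfulness of all $H$-equivariant ucp maps into $C(\partial_F H)$.

Our first result characterizes plumpness with no assumption on $H$. A subset $D$ of a $G$-set is called \emph{$F$-separated} if $tD\cap D=\emptyset$ for all $t\in F$. The terms in (2) and (3) are recalled in Section~\ref{sec:inclusions}.

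\begin{theorem}\label{thm:main}
For any subgroup $H\le G$, the following are equivalent:
\begin{enumerate}
\item $H$ is plump in $G$.
\item $\Cr(H)\subseteq\Cr(G)$ has the relative Dixmier property.
\item $H$ is C*-simple, and $E_H$ is the only pseudo-expectation for $\Cr(H)\subseteq\Cr(G)$.
\item There is $c>0$ such that $\norm{\Phi(a)}\ge c\,\tau_\lambda(a)$ for all $H$-multiplicative maps $\Phi$ and all positive $a\in\Cr(G)$.
\item For every finite $F\subseteq G\setminus\{e\}$ and $\eps>0$, there are $h_1,\dots,h_m\in H$ and $F$-separated sets $D_1,\dots,D_m\subseteq G$ such that $\frac1m\sum_i 1_{D_i}(h_iz)\ge1-\eps$ for all $z\in G$.
\item For every probability measure $\mu$ on $\partial_F G$, finite $F\subseteq G\setminus\{e\}$ and $\eps>0$, there are $h\in H$ and an open $F$-separated set $U\subseteq\partial_F G$ with $(h\mu)(U)\ge1-\eps$.
\item The weak*-closed $H$-orbit of every state on $\Cr(G)$ contains $\tau_\lambda$.
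\end{enumerate}
\end{theorem}

The implications $(7)\Rightarrow(1)\Rightarrow(2)$ are known \cite{Urs,Ror}, and the main new ones are $(4)\Rightarrow(1)$ and $(1)\Rightarrow(5)$. Condition (5) is a relative version of the combinatorial conditions of Powers and de la Harpe \cite{Pow,dlH}, and (6) replaces freeness of the boundary action. Condition (4) is a uniform version of relative C*-simplicity. The next theorem shows that the uniformity cannot be dropped, and that the characterization by uniformly recurrent subgroups fails as well.

\begin{theorem}\label{thm:examples}
Let $H=\F_\infty$. There are countable torsion-free C*-simple groups $G_1$ and $G_2$ containing $H$ such that:
\begin{enumerate}
\item $H$ is relatively C*-simple in $G_1$, but is not plump in $G_1$.
\item $G_2$ has no nontrivial amenable $H$-URS, but $H$ is not relatively C*-simple in $G_2$.
\end{enumerate}
\end{theorem}

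Thus the three questions above all have negative answers. By Theorem~\ref{thm:main}, the first example is also a C*-irreducible inclusion of group C*-algebras without the relative Dixmier property.

R{\o}rdam's boundary condition itself has an intrinsic description: the sets $D_i$ in Theorem~\ref{thm:main}(5) can be taken equal. Below, $B(G,H)$ is Ursu's universal $G$-minimal, $H$-strongly proximal space, which equals $\partial_F H$ when $H$ is normal.

\begin{definition}\label{def:strong}
Let $\nu$ be a finitely supported probability measure on $H$. A set $D\subseteq G$ is \emph{$(\nu,\eps)$-large} if $\nu\{h:hz\in D\}\ge1-\eps$ for all $z\in G$. We call $H$ \emph{strongly plump} in $G$ if for every finite $F\subseteq G\setminus\{e\}$ and $\eps>0$, some $F$-separated subset of $G$ is $(\nu,\eps)$-large for some $\nu$.
\end{definition}

\begin{theorem}\label{thm:boundary}
Let $G$ be countable. For any subgroup $H\le G$, the following are equivalent:
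\begin{enumerate}
\item $H$ is strongly plump in $G$.
\item There are a $G$-boundary $X$ and a point $x_0\in X$ with trivial $G$-stabilizer such that $\delta_{x_0}\in\overline{H\mu}$ for every probability measure $\mu$ on $X$.
\item The unique $H$-minimal subset of $B(G,H)$ contains a point with trivial $G$-stabilizer.
\end{enumerate}
\end{theorem}

Finally, the equivalences known for normal and commensurated subgroups hold on a larger class.

\begin{definition}
Consider chains of subgroups $H=H_0\le H_1\le\dots\le H_\kappa=G$, indexed by ordinals, with unions taken at limit ordinals. Recall that $H$ is \emph{ascendant} if there is such a chain with $H_\alpha\triangleleft H_{\alpha+1}$ for all $\alpha<\kappa$. We call $H$ \emph{weakly ascendant} if there is such a chain with all $H$-orbits on each $H_{\alpha+1}/H_\alpha$ finite.
\end{definition}

This covers all subnormal and ascendant subgroups, and all chains in which each term is commensurated in the next.

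\begin{theorem}\label{thm:ascendant}
Let $H$ be weakly ascendant in $G$. The following are equivalent:
\begin{enumerate}
\item $H$ is strongly plump in $G$.
\item $H$ is plump in $G$.
\item $H$ is relatively C*-simple in $G$.
\item $G$ has no nontrivial amenable $H$-URS.
\item $H$ is C*-simple, and every $t\in G\setminus\{e\}$ has infinitely many $H$-conjugates.
\end{enumerate}
If $H$ is ascendant, they hold if and only if $H$ is C*-simple and $C_G(H)=\{e\}$.
\end{theorem}

\begin{remark}
For arbitrary subgroups, two implications are left undecided here. We do not know whether plumpness implies strong plumpness, or whether relative C*-simplicity rules out nontrivial amenable $H$-URSs.
\end{remark}

\section{Preliminaries}

\subsection{Boundary theory}

A compact Hausdorff $H$-space is \emph{strongly proximal} if the weak*-closed $H$-orbit of every Radon probability measure contains a Dirac mass, and a \emph{boundary} if it is also minimal. A strongly proximal $H$-space has a unique minimal subset, and this subset consists of the points $x$ such that $\delta_x\in\overline{H\mu}$ for every $\mu$. By \cite[Proposition~4.1]{Urs}, there is a $G$-minimal, $H$-strongly proximal $G$-space $B(G,H)$ that maps $G$-equivariantly onto every other such space.

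The algebra $C(\partial_F G)$ is $G$-injective \cite{KK}, so there is a $G$-equivariant ucp map $\ell^\infty(G)\to C(\partial_F G)$. We also use the following characterizations.

\begin{theorem}[\cite{KK,BKKO,Haa,Ken}]\label{thm:Csimple}
For a discrete group $H$, the following are equivalent: $H$ is C*-simple; $H$ acts freely on $\partial_F H$; $H$ is plump in itself; $H$ has no nontrivial amenable $H$-URS.
\end{theorem}

The next lemma is standard. It applies to every nonempty open subset of $\partial_F H$.

\begin{lemma}\label{lem:contract}
Let $X$ be a compact $H$-space, and suppose $\delta_{x_0}\in\overline{H\mu}$ for all probability measures $\mu$ on $X$. For every open $U\ni x_0$ and $\eps>0$, there are $h_1,\dots,h_m\in H$ with $\frac1m\sum_i1_U(h_ix)\ge1-\eps$ for all $x\in X$.
\end{lemma}

\begin{proof}
Choose a continuous $f:X\to[0,1]$ with $f(x_0)=0$ and $f=1$ off $U$. If no convex combination of translates of $f$ were less than $\eps$ everywhere, the Hahn--Banach theorem would give a probability measure $\mu$ with $(h\mu)(f)\ge\eps$ for all $h$. This contradicts $\delta_{x_0}\in\overline{H\mu}$. It remains to approximate the weights by rationals.
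\end{proof}

\subsection{Inclusions of C*-algebras}\label{sec:inclusions}

A unital inclusion $B\subseteq A$ has the \emph{relative Dixmier property} if, for each $a\in A$, the closed convex hull of $\{u^*au:u\in B\text{ unitary}\}$ contains a scalar. For group C*-algebras this scalar must be $\tau_\lambda(a)$. The inclusion is \emph{C*-irreducible} if every intermediate C*-algebra is simple.

The injective envelope $I(B)$ of Hamana \cite{Ham} is an injective C*-algebra containing $B$ which is \emph{essential}: a ucp map on $I(B)$ that is completely isometric on $B$ is completely isometric. A \emph{pseudo-expectation} is a ucp map $A\to I(B)$ extending the identity on $B$; see \cite{PZ}.

\begin{proposition}\label{prop:irr}
$H$ is relatively C*-simple in $G$ if and only if $\Cr(H)\subseteq\Cr(G)$ is C*-irreducible.
\end{proposition}

\begin{proof}
The forward direction is \cite[Proposition~3.6]{Urs}. Conversely, by \cite[Proposition~3.7]{Ror}, C*-irreducibility means that for each nonzero $a\ge0$ there are $b_i\in\Cr(H)$ with $\sum_ib_i^*ab_i\ge1$. Since $\Cr(H)$ lies in the multiplicative domain of an $H$-multiplicative map $\Phi$, this forces $\Phi(a)\ne0$.
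\end{proof}

\begin{proposition}[{\cite[Lemmas~3.1 and~3.7]{Urs}}]\label{prop:ursu}
For any $H\le G$, the following are equivalent: $H$ is plump in $G$; the weak*-closed convex hull of every $H$-orbit of states on $\Cr(G)$ contains $\tau_\lambda$; the only $H$-equivariant ucp map $\Cr(G)\to C(\partial_F H)$ is $\tau_\lambda$.
\end{proposition}

We identify a state $\phi$ with the function $\phi(g)=\phi(\lambda_g)$. If $K\le G$ is amenable, then the indicator function $1_K$ is a state on $\Cr(G)$. If $K$ is also normal, then $G\to G/K$ induces a *-homomorphism of the reduced C*-algebras. Note that $G$ has no nontrivial amenable $H$-URS exactly when the closed $H$-orbit of each amenable subgroup contains $\{e\}$.

\section{Proof of main results}

Given an $H$-equivariant ucp map $\psi:\Cr(G)\to C(\partial_F H)$, write $\psi_y$ for the state $a\mapsto\psi(a)(y)$, so that $\psi_{hy}(g)=\psi_y(h^{-1}gh)$. We call $\psi$ \emph{summable} if
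\[
C_\psi:=\sup_{y\in\partial_F H,\ g\in G}\ \sum_{h\in H}|\psi_y(hg)|<\infty.
\]
The following lemma turns summable maps into $H$-multiplicative ones.

\begin{lemma}\label{lem:local}
Let $H$ be C*-simple and $\psi$ summable. There is an $H$-multiplicative map $\Phi$ with the following property. If $a\in\Cr(G)$ satisfies $0\le a\le1$, and $y\in\partial_F H$ and $\eps>0$, then some convex combination $a'$ of $H$-conjugates of $a$ satisfies $\norm{\Phi(a')}\le2\psi_y(a)+6\eps$.
\end{lemma}

\begin{proof}
Fix $y_0\in\partial_F H$, and let $(\pi,\xi)$ be the GNS representation of $\psi_{y_0}$. By Theorem~\ref{thm:Csimple} and Proposition~\ref{prop:ursu}, $\psi$ equals $\tau_\lambda$ on $\Cr(H)$. Hence the vectors $e_k=\pi(k)\xi$, $k\in H$, are orthonormal. Compressing $\pi$ to their closed span gives an $H$-multiplicative map $\Phi:\Cr(G)\to B(\ell^2(H))$, which is the regular representation on $H$ and satisfies
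\begin{equation}\label{eq:matrix}
\langle\Phi(\lambda_g)e_k,e_l\rangle=\psi_{y_0}(l^{-1}gk)=\psi_{ky_0}(kl^{-1}g).
\end{equation}
The diagonal part $\Delta(a)$ of $\Phi(a)$ has entries $\psi_{ky_0}(a)$. For $V\subseteq\partial_F H$, let $P_V$ be the projection onto the closed span of $\{e_k:ky_0\in V\}$.

We claim that for every $a\in\Cr(G)$ and $\eps>0$, each nonempty open set $V_0$ contains a nonempty open set $V$ with
\begin{equation}\label{eq:offdiag}
\norm{P_V(\Phi(a)-\Delta(a))P_V}<\eps.
\end{equation}
This inequality survives shrinking $V$, so by linearity and density we may take $a=\lambda_g$. Fix $\delta>0$ and put $s=\sup_{y\in V_0}\sum_{h\in H}|\psi_y(hg)|$. By continuity, there are a finite $S\subseteq H$ and a nonempty open $V\subseteq V_0$ such that $\sum_{h\in S}|\psi_y(hg)|>s-\delta$ on $V$. Then $\sum_{h\notin S}|\psi_y(hg)|<\delta$ on $V$. Since $H$ acts freely, we may shrink $V$ to be $(S\setminus\{e\})$-separated.

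If $k\ne l$ and $ky_0,ly_0\in V$, then $kl^{-1}\notin S$. By \eqref{eq:matrix}, the absolute column sums of the operator in \eqref{eq:offdiag} are therefore at most $\delta$. Its absolute row sums are at most $\sum_k|\psi_{y_0}(k^{-1}g^{-1}l)|\le C_\psi$. The Schur test bounds its norm by $\sqrt{C_\psi\delta}$, which proves the claim.

Now let $a,y,\eps$ be as in the statement. Apply the claim to a neighbourhood $V_0$ of $y$ on which $\psi(a)<\psi_y(a)+\eps$, and write $P=P_V$. Then $P\Phi(a)P\le\psi_y(a)+2\eps$. Since $0\le\Phi(a)\le1$,
\[
\Phi(a)\le2P\Phi(a)P+2(1-P)\Phi(a)(1-P)\le2\psi_y(a)+4\eps+2(1-P).
\]
Choose $h_1,\dots,h_m$ for $V$ and $\eps$ by Lemma~\ref{lem:contract}. The operator $\frac1m\sum_i\lambda_{h_i}^*P\lambda_{h_i}$ is diagonal, with entries $\frac1m\sum_i1_V(h_iky_0)\ge1-\eps$. So $a'=\frac1m\sum_i\lambda_{h_i}^*a\lambda_{h_i}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
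We begin with two observations. If (2) holds, then
\begin{equation}\label{eq:dix}
\norm{\Phi(a)}\ge|\tau_\lambda(a)|
\end{equation}
for every $a$ and every $H$-multiplicative $\Phi$, because averaging $a$ by unitaries of $\Cr(H)$ does not increase $\norm{\Phi(a)}$. Thus (2) implies (4). Also, (4) implies that $H$ is C*-simple, since every unital representation of $\Cr(H)$ extends to an $H$-multiplicative map by Arveson's theorem, and $\tau_\lambda$ is faithful.

$(1)\Rightarrow(2)$ Approximate $a$ by a finite linear combination of group elements and average it.

$(2)\Rightarrow(3)$ Put $B=\Cr(H)$, which is simple by the observations above. Let $\Phi$ be a pseudo-expectation. Then $W=\Phi(\ker E_H)$ is a self-adjoint $B$-bimodule in $I(B)$, and \eqref{eq:dix} gives $\norm{1-w}\ge1$ for all $w\in W$. By the Hahn--Banach theorem, some state on $I(B)$ vanishes on $W$. Let $(\pi,\xi)$ be its GNS representation, and let $\Psi$ be the compression of $\pi$ to $\overline{\pi(B)\xi}$. Then $\Psi(W)=0$. On the other hand, $\Psi$ is a *-homomorphism on the simple algebra $B$, so it is isometric on $I(B)$ by essentiality. Hence $W=0$, that is, $\Phi=E_H$.

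$(3)\Rightarrow(4)$ An $H$-multiplicative map $\Phi$ is injective on $\Cr(H)$. The inverse of this restriction extends to a ucp map $\Psi:B(\mathcal H)\to I(\Cr(H))$, and $\Psi\circ\Phi$ is a pseudo-expectation. So $\norm{\Phi(a)}\ge\norm{E_H(a)}\ge\tau_\lambda(a)$ for $a\ge0$.

$(4)\Rightarrow(1)$ We know that $H$ is C*-simple, and we first show that $\tau_\lambda$ is the only summable map. Put $\theta=c/2\in(0,\frac12]$. If $\psi$ is summable, then (4) and Lemma~\ref{lem:local} give $\psi_y\ge\theta\tau_\lambda$ for all $y$, since $\tau_\lambda(a')=\tau_\lambda(a)$. Therefore
\[
\psi'=(1-\theta)^{-1}(\psi-\theta\tau_\lambda)
\]
is unital, positive and equivariant. It is completely positive because its range is commutative, and it is again summable. For $g\ne e$ we have $\psi'_y(g)=(1-\theta)^{-1}\psi_y(g)$. Iterating gives $|\psi_y(g)|\le(1-\theta)^n$ for all $n$, so $\psi=\tau_\lambda$.

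Now let $\phi:\Cr(G)\to C(\partial_F H)$ be any $H$-equivariant ucp map, and let $(\pi_y,\xi_y)$ be the GNS representation of $\phi_y$. The function $\psi_y(g)=|\phi_y(g)|^2$ is a coefficient of $\pi_y\otimes\overline{\pi_y}$, which is weakly contained in the regular representation by Fell's absorption principle. So these functions define an $H$-equivariant ucp map $\psi:\Cr(G)\to C(\partial_F H)$. The vectors $\pi_y(h)\xi_y$, $h\in H$, are orthonormal, and Bessel's inequality gives
\[
\sum_{h\in H}\psi_y(hg)=\sum_{h\in H}|\langle\pi_y(g)\xi_y,\pi_y(h^{-1})\xi_y\rangle|^2\le1.
\]
Thus $\psi$ is summable, so $\psi=\tau_\lambda$ and $\phi=\tau_\lambda$. By Proposition~\ref{prop:ursu}, $H$ is plump.

$(1)\Rightarrow(5)$ We may assume that $F$ is nonempty and symmetric. Choose $h_1,\dots,h_m$ as in Definition~\ref{def:basic} with tolerance $\eps/|F|$. Let $\mathcal C$ be the compact convex set of functions $f:G\to[0,1]$ satisfying $f(z)+f(tz)\le1$ for all $z\in G$ and $t\in F$.

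Let $p$ be a finitely supported probability measure on $G$, and put $q_i(z)=p(h_i^{-1}z)$. The indicator function $f_i$ of $\{z:q_i(z)>q_i(tz)\text{ for all }t\in F\}$ lies in $\mathcal C$, and
\[
\sum_zp(z)\bigl(1-f_i(h_iz)\bigr)\le\sum_{t\in F}\sum_z\sqrt{q_i(z)q_i(tz)}=\sum_{t\in F}\langle\lambda_{h_i}^*\lambda_t\lambda_{h_i}\sqrt p,\sqrt p\rangle.
\]
The average of the right side over $i$ is at most $\eps$. Since $p$ was arbitrary, the minimax theorem and compactness of $\mathcal C^m$ give a single tuple $(f_i)\in\mathcal C^m$ with $\frac1m\sum_if_i(h_iz)\ge1-\eps$ for all $z$. The sets $D_i=\{f_i>\frac12\}$ are $F$-separated and satisfy $1-1_{D_i}\le2(1-f_i)$. This gives (5) with $2\eps$ in place of $\eps$.

$(5)\Rightarrow(6)$ Let $u_i$ be the image of $1_{D_i}$ under a $G$-equivariant ucp map $\ell^\infty(G)\to C(\partial_F G)$. Then $u_i+tu_i\le1$ for $t\in F$, and $\frac1m\sum_iu_i(h_ix)\ge1-\eps$ for all $x$. The open sets $U_i=\{u_i>\frac12\}$ are $F$-separated. Integrating against $\mu$, we find $i$ with $(h_i\mu)(U_i)\ge1-2\eps$.

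$(6)\Rightarrow(7)$ Extend a state $\phi$ to $C(\partial_F G)\rtimes_\lambda G$, and let $\mu$ be its restriction to $C(\partial_F G)$. Take $h$ and $U$ as in (6), and a continuous $f$ with $0\le f\le1_U$ and $(h\mu)(1-f)\le2\eps$. For $t\in F$ we have $f\lambda_tf=0$, so $\lambda_t=(1-f)\lambda_t+f\lambda_t(1-f)$. By the Cauchy--Schwarz inequality, $|(h\phi)(t)|\le2\sqrt{2\eps}$.

$(7)\Rightarrow(1)$ This follows from Proposition~\ref{prop:ursu}.
\end{proof}

Theorem~\ref{thm:ascendant} is proved by induction along the chain, and the next lemma is the inductive step. The choice of the elements $l_j$ resembles the choice of switching elements in \cite{FHTV}. Say that a finite set $F\subseteq G\setminus\{e\}$ is \emph{good} if it satisfies the condition of Definition~\ref{def:strong} for every $\eps>0$.

\begin{lemma}\label{lem:step}
Let $H\le M\le G$, and suppose that all finite subsets of $M\setminus\{e\}$ are good. Let $F\subseteq G\setminus\{e\}$ be finite. If each $t\in F$ has infinitely many $H$-conjugates, and each coset $tM$ with $t\in F$ has finite $H$-orbit, then $F$ is good.
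\end{lemma}

\begin{proof}
Assume $F\neq\emptyset$. The subgroup $L=\{l\in H:ltM=tM\text{ for all }t\in F\}$ has finite index in $H$, so each centralizer $C_L(t)$, $t\in F$, has infinite index in $L$. Fix $n$. We choose distinct $l_1,\dots,l_n\in L$ one at a time, requiring of $l_p$ that, for all $t\in F$ and $i,j,k<p$,
\[
l_p^{-1}tl_p\ne l_i^{-1}tl_i,\qquad l_p^{-1}tl_k\ne l_j^{-1}tl_i,\qquad l_k^{-1}tl_p\ne l_j^{-1}tl_i.
\]
This excludes finitely many cosets of subgroups of infinite index, and these cannot cover $L$ by Neumann's lemma \cite{Neu}. For each $t\in F$, the map $(i,j)\mapsto l_j^{-1}tl_i$ is now injective on each of the sets $\{i<j\}$, $\{i=j\}$ and $\{i>j\}$. So it takes each value at most three times.

All values of this map lie in $tM$. Let $F_0\subseteq M\setminus\{e\}$ consist of all $u^{-1}u'$, where $u,u'$ are distinct values belonging to the same $t$. Take an $F_0$-separated, $(\nu_0,\eps)$-large set $D_0$, and put
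\[
D_j=D_0\setminus\bigcup_{t\in F}\bigcup_{i=1}^nl_j^{-1}tl_iD_0,\qquad D=\bigcup_{j=1}^nl_jD_j.
\]
The set $D$ is $F$-separated, since $tl_iD_0\cap l_jD_j=\emptyset$ for all $t,i,j$. For fixed $t$, the sets $uD_0$ for distinct values $u$ are disjoint. Hence each point of $D_0$ is missing from at most $3|F|$ of the sets $D_j$. Let $\nu$ be the law of $l_jh$, where $j$ is uniform and $h$ is independent with law $\nu_0$. Then $D$ is $(\nu,\eps+3|F|/n)$-large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ascendant}]
By Theorem~\ref{thm:main}, (1) implies (2), and (2) implies (3). Applying Theorem~\ref{thm:main}(7) to the states $1_K$, with $K$ amenable, shows that (2) implies (4).

The implications $(3)\Rightarrow(5)$ and $(4)\Rightarrow(5)$ are proved as in \cite[Theorem~3.5]{LS}. Either hypothesis makes $H$ C*-simple, by Proposition~\ref{prop:irr} and Theorem~\ref{thm:Csimple}. Suppose $t\neq e$ has finitely many $H$-conjugates. Their sum is a non-scalar element of $\Cr(H)'\cap\Cr(G)$, which contradicts (3) by \cite[Remark~3.8]{Ror}. The $H$-orbit of $\langle t\rangle$ is a nontrivial amenable $H$-URS, which contradicts (4).

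$(5)\Rightarrow(1)$ We show by transfinite induction that all finite sets $F\subseteq H_\alpha\setminus\{e\}$ are good. For $\alpha=0$, freeness gives a nonempty open $F$-separated set $V\subseteq\partial_F H$. Using coset representatives, choose a map $G\to\partial_F H$ that is equivariant for left multiplication by $H$. By Lemma~\ref{lem:contract}, the preimage of $V$ shows that $F$ is good. The successor step is Lemma~\ref{lem:step} with $M=H_\alpha$, and the limit step is immediate.

Finally, let $H$ be ascendant and C*-simple. Let $Z$ be the subgroup of elements of $G$ with finitely many $H$-conjugates, so that $C_G(H)\le Z$. We have $Z\cap H=\{e\}$, as $\Cr(H)$ has trivial center. If $Z\ne\{e\}$, the least ordinal $\beta$ with $Z\cap H_\beta\ne\{e\}$ is a successor $\alpha+1$. For $z\in Z\cap H_{\alpha+1}$ and $h\in H$ we get $zhz^{-1}h^{-1}\in Z\cap H_\alpha=\{e\}$. Thus $C_G(H)\ne\{e\}$.
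\end{proof}

\section{Free points in the universal space $B(G,H)$}

This section proves Theorem~\ref{thm:boundary}. The work lies in building a boundary out of large separated sets. We do this by copying a fixed pattern around each point of a sparse set, an idea used by Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} to construct proximal actions.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
$(2)\Leftrightarrow(3)$ If (3) holds, take $X=B(G,H)$. If (2) holds, there is a $G$-map $B(G,H)\to X$. It sends the $H$-minimal subset onto the $H$-minimal subset, and any preimage of $x_0$ has trivial stabilizer.

$(2)\Rightarrow(1)$ Take an $F$-separated open set $U\ni x_0$, put $D=\{z\in G:zx_0\in U\}$, and apply Lemma~\ref{lem:contract}.

$(1)\Rightarrow(2)$ Fix a length function $|\cdot|$ on $G$ with finite balls. Let $\Ball(z,r)$ denote closed balls for the right-invariant metric $d(z,w)=|zw^{-1}|$. Call a set \emph{$r$-sparse} if its distinct points are at distance greater than $r$. Put $R_0=0$, and for $n\ge1$ define inductively
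\[
\rho_n=n+2\sum_{i<n}R_i,\qquad r_n=2\rho_n+6R_{n-1},\qquad R_n=r_n+\max_{h\in\supp\nu_n}|h|.
\]
Here $\nu_n$ is chosen by (1), together with an $r_n$-sparse, $(\nu_n,2^{-n})$-large set $D_n$. Right translation preserves both properties, so we may assume $e\in D_n$.

\emph{Step 1: frames.} An \emph{$n$-frame} is a map $f:G\to G$ taking at most two values on each ball of radius $R_n$. For an $n$-frame $f$ with $n\ge1$, put
\[
C(f)=\{k\in G:k\in D_nf(z)\text{ for all }z\in\Ball(k,r_n)\}.
\]
This set is $r_n$-sparse, because any of its points within distance $r_n$ of $k\in C(f)$ lies, together with $k$, in $D_nf(k)$. It is also $(\nu_n,2^{1-n})$-large. Indeed, if $f$ takes only the values $a,b$ on $\Ball(z,R_n)$, then $hz\in C(f)$ whenever $h\in\supp\nu_n$ and $hz\in D_na\cap D_nb$.

Define $f':G\to G$ by
\[
f'(z)=\begin{cases}
k&\text{if }d(z,k)\le\rho_n\text{ for some }k\in C(f),\\
f(k)&\text{if }\rho_n<d(z,k)\le\rho_n+2R_{n-1}\text{ for some }k\in C(f),\\
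f(z)&\text{otherwise.}
\end{cases}
\]
By the choice of $r_n$, a ball $Q$ of radius $R_{n-1}$ meets at most one of the balls $\Ball(k,\rho_n+2R_{n-1})$ with $k\in C(f)$. In particular, $f'$ is well defined. If $Q$ meets none of these balls, then $f'=f$ on $Q$. If $Q$ meets $\Ball(k,\rho_n)$, then $f'(Q)\subseteq\{k,f(k)\}$. In the remaining case, $f'(Q)\subseteq f(Q\cup\{k\})\subseteq f(\Ball(k,R_n))$. So $f'$ is an $(n-1)$-frame.

Both constructions are local: the value $f'(z)$, and whether $z\in C(f)$, depend only on the restriction of $f$ to $\Ball(z,2R_n)$. They also commute with right translation: if $f^g(z)=f(zg^{-1})g$, then $C(f^g)=C(f)g$ and $(f^g)'=(f')^g$.

\emph{Step 2: patterns.} An $n$-frame $f_n$ generates $j$-frames $f_{j}=f_{j+1}'$ for $j<n$, and sets $C_j=C(f_j)$ for $1\le j\le n$. For $j<i$, let $P_{i,j}$ be the intersection of $\Ball(e,i)$ with the set $C_j$ generated by the constant $(i-1)$-frame with value $e$.

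We have $e\in P_{i,j}$, by downward induction on $j$. Indeed, if $f_j=e$ on $\Ball(e,r_j)$, then $e\in C_j$ because $e\in D_j$. Then $f_{j-1}=e$ on $\Ball(e,\rho_j)$, and $\rho_j\ge r_{j-1}$ for $j\ge2$.

The sets generated by any $n$-frame satisfy the following for all $i\le n$:
\begin{enumerate}
\item[(a)] $C_i$ is $r_i$-sparse and $(\nu_i,2^{1-i})$-large.
\item[(b)] $C_jk^{-1}\cap\Ball(e,i)=P_{i,j}$ for all $k\in C_i$ and $j<i$.
\end{enumerate}
Part (a) was shown in Step 1. For (b), locality shows that $C_j\cap\Ball(k,i)$ is determined by the restriction of $f_{i-1}$ to $\Ball(k,\rho_i)$. That restriction is constant with value $k$, so (b) follows by right translation.

\emph{Step 3: the boundary.} Let $\Omega\subseteq\prod_{i\ge1}2^G$ consist of the sequences $(C_i)$ satisfying (a) and (b) for all $i$. These conditions are closed, so $\Omega$ is compact, and it is nonempty by Step 2. It is invariant under the action $g(C_i)=(C_ig^{-1})$.

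Consider the clopen sets $W_i=\{(C_j)\in\Omega:e\in C_i\}$. For $\omega=(C_j)$, we have $h\omega\in W_i$ exactly when $h\in C_i$. So (a) gives $\nu_i\{h:h\omega\in W_i\}\ge1-2^{1-i}$ for all $\omega\in\Omega$. Integrating, for each probability measure $\mu$ on $\Omega$ there is $h\in H$ with $(h\mu)(W_i)\ge1-2^{1-i}$.

In particular, the sets $W_i$ are nonempty. By (b) and $e\in P_{i,j}$, they decrease to a single point $x_0$, and so form a neighbourhood basis at $x_0$. Therefore $\delta_{x_0}\in\overline{H\mu}$ for every $\mu$, and $X=\overline{Gx_0}$ is a $G$-boundary. If $g$ fixes $x_0=(C_i)$, then $e$ and $g$ both lie in every $C_i$. Since $r_i\to\infty$, this forces $g=e$.
\end{proof}

\section{Examples}

\subsection{Semidirect products}

Both examples in Theorem~\ref{thm:examples} come from groups of automorphisms. The reduction below is closely related to the results on crossed products in \cite[Section~5]{Ror} and \cite[Theorem~C]{BS}.

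\begin{lemma}\label{lem:transfer}
Let a countable amenable group $\Gamma$ act on a group $N$ by automorphisms. Fix a surjection $H=\F_\infty\to\Gamma$, and let $G=N\rtimes H$.
\begin{enumerate}
\item If $\Cr(N)$ has a $\Gamma$-invariant state other than $\tau_\lambda$, then $H$ is not plump in $G$.
\item $H$ is relatively C*-simple in $G$ if and only if every $\Gamma$-invariant state on $\Cr(N)$ is faithful.
\item If $N$ has no amenable subgroup whose closed $\Gamma$-orbit avoids $\{e\}$, then $G$ has no nontrivial amenable $H$-URS.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $L$ of $H\to\Gamma$ commutes with $N$. It is a nontrivial normal subgroup of a nonabelian free group, so it is C*-simple with trivial centralizer. By \cite[Theorem~1.3]{Urs}, $L$ is plump in $H$.

(1) If $\phi$ is a $\Gamma$-invariant state, then $\phi\circ E_N$ is $H$-invariant. Apply Proposition~\ref{prop:ursu}.

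(2) Suppose a $\Gamma$-invariant state $\phi$ vanishes on a nonzero $a\ge0$. In the GNS representation $(\pi,\xi)$ of $\phi\circ E_N$ we have $\pi(a)\pi(h)\xi=0$ for all $h\in H$. The compression of $\pi$ to $\overline{\pi(\Cr(H))\xi}$ is then $H$-multiplicative and not faithful.

Conversely, suppose an $H$-multiplicative map $\Phi$ vanishes on a nonzero $a\ge0$. For $l\in L$, $n\in N$ and $h\in H$ we have $l^{-1}nhl=n\,l^{-1}hl$. So plumpness of $L$ in $H$ shows that $b=E_N(a)\ne0$ is a limit of convex combinations of $L$-conjugates of $a$. Hence $\Phi(\gamma(b))=0$ for all $\gamma\in\Gamma$. The states on $\Cr(N)$ vanishing on every $\gamma(b)$ thus form a nonempty, compact, convex, $\Gamma$-invariant set. By amenability, this set contains a $\Gamma$-invariant state, which is not faithful.

(3) Let $K\le G$ be amenable and $F\subseteq G\setminus\{e\}$ finite. After conjugating by $H$, we may assume that $K\cap N\cap F=\emptyset$. The image $\bar K$ of $K$ in $H$ is amenable. Applying Theorem~\ref{thm:main}(7) to $L\le H$ and the state $1_{\bar K}$, we find $l\in L$ such that $l\bar Kl^{-1}$ misses the image of $F\setminus N$. Since $l$ commutes with $N$, we get $lKl^{-1}\cap F=\emptyset$.
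\end{proof}

\subsection{A relatively C*-simple subgroup that is not plump}

The first example rests on the difference between topological and measurable recurrence.

\begin{theorem}[K\v r\'\i\v z \cite{Kri}]\label{thm:kriz}
There is a set $S$ of positive integers with the following two properties. In every finite partition of $\Z$, some cell contains two integers whose difference lies in $S$. Some subset of $\Z$ of positive upper Banach density contains no two such integers.
\end{theorem}

Make $\Z$ into a graph by writing $v\sim w$ if $|v-w|\in S$. Let $\mathcal I\subseteq2^{\Z}$ be the compact, shift-invariant space of independent sets, that is, sets containing no edge. Theorem~\ref{thm:kriz} has two consequences.
\begin{enumerate}
\item[(K1)] The closed shift orbit of each $J\in\mathcal I$ contains $\emptyset$. Otherwise $J$ has bounded gaps, and finitely many translates of $J$ cover $\Z$.
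\item[(K2)] There is a shift-invariant probability measure $m$ on $\mathcal I$ with $m\{J:0\in J\}>0$. To obtain it, average the shifts of an independent set of positive density over suitable long intervals.
\end{enumerate}

For $v\in\Z$, let $V_v$ be a copy of $(\Q,+)$. The free product of all the $V_v$ maps onto $\bigoplus_vV_v$, and onto $V_v*V_w$ for each edge $v\sim w$ by killing the other factors. Let $N$ be its image in
\[
\Bigl(\bigoplus_vV_v\Bigr)\times\prod_{v\sim w}(V_v*V_w).
\]
This group is countable and torsion-free. For $g\in N$, write $\rho_{vw}(g)$ for its coordinate in $V_v*V_w$, and $\supp g\subseteq\Z$ for the support of its first coordinate. The metabelian group $\Gamma=(\bigoplus_{\Z}\Q^\times)\rtimes\Z$ acts on $N$ by rescaling the groups $V_v$ and shifting the indices.

If $v\not\sim w$, then $V_v$ and $V_w$ commute in $N$. So each $J\in\mathcal I$ generates an abelian subgroup $V_J=\bigoplus_{v\in J}V_v$. Call $g\in N$ \emph{flat} if it lies in some $V_J$. For flat $g$, we have $g\in V_J$ if and only if $\supp g\subseteq J$. Hence $J\mapsto1_{V_J}$ is a weak*-continuous map from $\mathcal I$ to the states on $\Cr(N)$.

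\begin{proposition}\label{prop:states}
The $\Gamma$-invariant states on $\Cr(N)$ are exactly the states $\int_{\mathcal I}1_{V_J}\,dm(J)$, where $m$ is a shift-invariant probability measure on $\mathcal I$.
\end{proposition}

\begin{proof}
These states are clearly invariant. For the converse, we use a form of Powers' estimate \cite{Pow}. Let $v\sim w$ and $g_1,\dots,g_n\in N$. Suppose each $\rho_{vw}(g_i)$ is a reduced word of length at least two, with first letter $a_i$ and last letter $b_i$. Suppose also that the $a_i$ are distinct and the $b_i$ are distinct. Then
\begin{equation}\label{eq:powers}
\Bigl\|\frac1n\sum_i\lambda_{g_i}\Bigr\|\le\frac2{\sqrt n}.
\end{equation}
Indeed, let $Q_x$ be the projection of $\ell^2(N)$ onto those $z$ for which $\rho_{vw}(z)$ begins with the letter $x$. Then $\lambda_{g_i}=Q_{a_i}\lambda_{g_i}+(1-Q_{a_i})\lambda_{g_i}Q_{b_i^{-1}}$. By orthogonality, each of the two resulting sums has norm at most $\sqrt n$.

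Let $\phi$ be $\Gamma$-invariant. If $\rho_{vw}(g)\in V_v\cup V_w$ for every edge, then $\supp g$ is independent, and comparing coordinates shows that $g\in V_{\supp g}$. So if $g$ is not flat, some $\rho_{vw}(g)$ has length at least two. Let $g_i$ be obtained from $g$ by rescaling both $V_v$ and $V_w$ by the integer $i$. Then \eqref{eq:powers} applies for every $n$, and shows that $\phi(g)=0$.

Let $(\pi,\xi)$ be the GNS representation of $\phi$, and let $p_v$ be the projection onto the $V_v$-invariant vectors. Choose a F{\o}lner sequence $(\Sigma_n)$ in $\Q$ with $0\notin\Sigma_n$. By the mean ergodic theorem, $p_v$ is the strong limit of the averages of $\pi$ over the copy of $\Sigma_n$ in $V_v$. If $v\not\sim w$, then $p_v$ and $p_w$ commute. If $v\sim w$, split $\Sigma_n\times\Sigma_n$ into $|\Sigma_n|$ graphs of bijections. By \eqref{eq:powers}, the product of the two averages has norm at most $2|\Sigma_n|^{-1/2}$, so $p_vp_w=0$.

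Thus all the $p_v$ commute. Their joint spectral measure in the vector $\xi$ is a probability measure $m$ on $\mathcal I$, with
\[
m\{J:I\subseteq J\}=\Bigl\langle\prod_{v\in I}p_v\,\xi,\xi\Bigr\rangle
\]
for finite $I\subseteq\Z$. If $I$ is independent, the right side is a limit of averages of $\phi$ over elements of $V_I$ with support exactly $I$. These elements form a single orbit under rescaling, so the right side equals $\phi(g)$ for any one of them. Hence $\phi(g)=m\{J:g\in V_J\}$ for all $g\in N$. The displayed numbers determine $m$, so $m$ is shift-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(1)]
Let $G_1=N\rtimes H$ as in Lemma~\ref{lem:transfer}. By (K2), there is a $\Gamma$-invariant state other than $\tau_\lambda$, so $H$ is not plump in $G_1$.

Suppose an invariant state $\int1_{V_J}\,dm(J)$ vanishes on $a\ge0$. By continuity, $1_{V_J}(a)=0$ for all $J$ in the support of $m$. This support is closed and shift-invariant, so it contains $\emptyset$ by (K1). Hence $\tau_\lambda(a)=0$, and $a=0$. By Lemma~\ref{lem:transfer}, $H$ is relatively C*-simple in $G_1$. In particular, $G_1$ is C*-simple.
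\end{proof}

\subsection{An example with no amenable uniformly recurrent subgroups}

The second example is an increasing union. Each step uses the truncated presentations of a wreath product familiar from \cite{Bau,Cor}. These contain many free subgroups, yet they approximate an extension with abelian kernel.

\begin{lemma}\label{lem:double}
Let a finite group $\Lambda$ act on a countable torsion-free group $M$. Let $a\in\Cr(M)$ be such that $\sum_{\gamma\in\Lambda}\gamma(a^*a)$ is not invertible, and let $\eps>0$. Then there are a countable torsion-free group $M'\supseteq M$, an action of $\Lambda'=\Lambda\times\langle\sigma\rangle\cong\Lambda\times\Z/2$ on $M'$ extending that of $\Lambda$ on $M$, and $a'\in\Cr(M')$, such that:
\begin{enumerate}
\item $\langle w,\sigma(w')\rangle$ is non-amenable for all $w,w'\in M\setminus\{e\}$.
\item $\norm{a-a'}\le\eps$, and $\sum_{\gamma\in\Lambda'}\gamma(a'^*a')$ is not invertible.
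\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=M\times M$, with $\Lambda$ acting diagonally and $\sigma$ swapping the factors. For a symmetric $\Lambda'$-invariant set $R\subseteq P\setminus\{e\}$, put
\[
A_R=\langle t_p\ (p\in P)\mid[t_p,t_q]=e\text{ whenever }p^{-1}q\in R\rangle,\qquad W_R=A_R\rtimes P,
\]
where $qt_pq^{-1}=t_{qp}$. Right-angled Artin groups are torsion-free, so $W_R$ is torsion-free. The action of $\Lambda'$ extends to $W_R$ by $\gamma(t_p)=t_{\gamma(p)}$ for $\gamma\in\Lambda$, and $\sigma(t_p)=t_{\sigma(p)}^{-1}$. Write $t=t_e$, and embed $M$ in $W_R$ by $w\mapsto t(w,e)t^{-1}$. This embedding is $\Lambda$-equivariant, and $\sigma(w)=t^{-1}(e,w)t$. We will take $M'=W_R$ for a large finite $R$.

Property (1) holds for every finite $R$. Put $u=(w,e)$ and $v=(e,w')$. The group in (1) is conjugate by $t$ to $\langle t^2ut^{-2},v\rangle$, which contains the commutator
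\[
c=(t^2ut^{-2})\,v\,(t^2ut^{-2})^{-1}v^{-1}=t_e^2\,t_u^{-2}\,t_{vu}^2\,t_v^{-2}.
\]
Since $v$ has infinite order, there is $n\ge2$ with $v^n\notin R$. Killing all other generators retracts $A_R$ onto the free group on $t_e$ and $t_{v^n}$. This retraction sends $c$ to $t_e^2$ and $v^ncv^{-n}$ to $t_{v^n}^2$, which proves (1).

For (2), put $b=\sum_{\gamma\in\Lambda}\gamma(a^*a)$, and write $b_R=b+\sigma(b)\in\Cr(W_R)$. Let $R_\infty=P\setminus\{e\}$, so that $W_{R_\infty}$ is the restricted wreath product of $\Z$ by $P$. The map $W_{R_\infty}\to P$ has abelian kernel. It therefore induces a *-homomorphism onto $\Cr(M)\otimes_{\min}\Cr(M)$, which sends $b_{R_\infty}$ to the non-invertible element $b\otimes1+1\otimes b$. So $0$ lies in the spectrum of $b_{R_\infty}$.

Put $\delta=\eps^2/5$. Choose a self-adjoint $x\in\C[M]$ with $\norm{b-x}<\delta$, and a finitely supported unit vector $\xi\in\ell^2(W_{R_\infty})$ with $\langle(x+\sigma(x))\xi,\xi\rangle<3\delta$. This inner product depends only on which of finitely many words are trivial. Since $W_{R_\infty}$ is the direct limit of the groups $W_R$ with $R$ finite, $\xi$ lifts to a unit vector in $\ell^2(W_R)$ with the same inner product, for some finite $R$. Fix this $R$. The bottom $\beta$ of the spectrum of $b_R$ then satisfies $\beta<5\delta=\eps^2$.

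Choose a continuous $f:[0,\infty)\to[0,1]$ with $f(\beta)=1$ that vanishes on $[\eps^2,\infty)$, and put $a'=a(1-f(b_R))$. Since $a^*a\le b_R$,
\[
\norm{a-a'}^2\le\norm{f(b_R)\,b_R\,f(b_R)}\le\eps^2.
\]
As $b_R=\sum_{\gamma\in\Lambda'}\gamma(a^*a)$ is $\Lambda'$-invariant, we have $\sum_{\gamma\in\Lambda'}\gamma(a'^*a')=(1-f(b_R))^2\,b_R$. This element is not invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(2)]
Start with $N_0=\Z$, the trivial group $\Gamma_0$, and $a_0=1-\lambda_1$, which has norm $2$ and is not invertible. Applying Lemma~\ref{lem:double} repeatedly gives groups $N_k\subseteq N_{k+1}$, compatible actions of $\Gamma_{k+1}=\Gamma_k\times\langle\sigma_{k+1}\rangle$, and elements $a_k\in\Cr(N_k)$ with $\norm{a_{k+1}-a_k}\le2^{-k-1}$. The infinite abelian group $\Gamma=\bigcup_k\Gamma_k$ acts on $N=\bigcup_kN_k$, and $a=\lim_ka_k$ is nonzero. Let $G_2=N\rtimes H$ as in Lemma~\ref{lem:transfer}.

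For each $k$, some state on $\Cr(N_k)$ vanishes on $\sum_{\gamma\in\Gamma_k}\gamma(a_k^*a_k)$. Averaging it over $\Gamma_k$ and composing with $E_{N_k}$ gives a $\Gamma_k$-invariant state $\phi_k$ on $\Cr(N)$ with $\phi_k(a_k^*a_k)=0$. Then $\phi_k(a^*a)\le\norm{a-a_k}^2$. Any weak* cluster point of $(\phi_k)$ is therefore $\Gamma$-invariant and vanishes on $a^*a$. By Lemma~\ref{lem:transfer}(2), $H$ is not relatively C*-simple in $G_2$.

Now let $K\le N$ be amenable, and let $w\in N_k\setminus\{e\}$. Each $\gamma\in\Gamma\setminus\Gamma_k$ has the form $\sigma_{j+1}\gamma'$ with $j\ge k$ and $\gamma'\in\Gamma_j$. So $\langle w,\gamma(w)\rangle$ is non-amenable by Lemma~\ref{lem:double}(1). It follows that $\{\gamma\in\Gamma:\gamma(w)\in K\}$ lies in a single coset of $\Gamma_k$, and is finite. Hence $\gamma(K)\to\{e\}$ as $\gamma$ leaves the finite subsets of $\Gamma$.

By Lemma~\ref{lem:transfer}(3), $G_2$ has no nontrivial amenable $H$-URS. In particular, it has no nontrivial amenable $G_2$-URS, so it is C*-simple by Theorem~\ref{thm:Csimple}.
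\end{proof}

\end{document}
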